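\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}

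\begin{document}

\begin{center}
{\boldmath\LARGE\bf Compact groups that give rise to thin II$_1$ factors\\[0.5ex] without Cartan subalgebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Krogager and Vaes obtained the first $s$-thin II$_1$ factors without Cartan subalgebras from a probability measure on a specially built profinite group. We prove that their construction succeeds on a second countable compact group if and only if the group is not virtually abelian. A generic $c_0$ measure then works. Every mixing rate slower than all powers can be reached, and no power rate can. We also determine which compact groups carry a $c_0$ probability measure on a free subset, and so prove their conjecture for $\SO(n)$, $n\geq 3$. Finally, a twisted construction gives strongly solid $s$-thin factors that fail the Haagerup property and that do not all embed into one separable II$_1$ factor.
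\end{abstract}

\section{Introduction}

A maximal abelian subalgebra (MASA) $A$ of a II$_1$ factor $M$ is an \emph{$s$-MASA} if one vector generates the $A$-bimodule $L^2(M)$. In a separable factor, Cartan subalgebras have this property. Popa showed in \cite{Po16} that a separable II$_1$ factor has an $s$-MASA exactly when it has a local approximation property, called \emph{$s$-thinness}, and he asked for $s$-thin factors without Cartan subalgebras. Krogager and Vaes found such factors in \cite{KV16}. Their examples are nonamenable and \emph{strongly solid}: the normalizer of any diffuse amenable subalgebra generates an amenable algebra.

The input of their construction is a second countable compact group $K$, with Haar probability measure $\mu$, and a symmetric probability measure $\nu$ on $K$. Put $A=L^\infty(K,\mu)$. The formulas
\begin{equation}\label{eq.bim}
(a\,\xi\, b)(x,y)=a(xy)\,\xi(x,y)\,b(x)\;,\qquad (J\xi)(x,y)=\overline{\xi(xy,y^{-1})}
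\end{equation}
turn $H_\nu=L^2(K\times K,\mu\times\nu)$ into a symmetric $A$-bimodule. We write $M_\nu$ for the von Neumann algebra of the associated $A$-valued semicircular system \cite{Sh97}.

Two properties of $\nu$ are used in \cite{KV16}. The first is that $\nu$ is $c_0$, i.e.\ the convolution operator $\lambda(\nu)$ on $L^2(K)$ is compact. This gives strong solidity. The second is that $\nu$ lives on $F\cup F^{-1}$ for a closed set $F$ that is \emph{free}, i.e.\ a free basis of the subgroup it generates. This makes $A$ an $s$-MASA. Using random Cayley graphs of large girth, Krogager and Vaes achieve both on a suitable infinite product of groups $\operatorname{PGL}_2(\Z/p\Z)$, and this proves their main result \cite[Theorem B]{KV16}. They also note that abelian groups never work \cite[Remark 7.4]{KV16}.

Our first theorem gives the exact range of validity of their result. The $c_0$ probability measures on $K$ form a complete metric space $\cP_0(K)$ for the distance $\|\lambda(\si)-\lambda(\si')\|$. We call a property \emph{generic} if it holds on a dense $G_\delta$ set, and we denote by $\check\si$ the image of $\si$ under inversion.

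\begin{letterthm}\label{thm.A}
For a second countable compact group $K$, the following are equivalent.
\begin{enumerate}
\item $K$ is not virtually abelian.
\item There is a symmetric probability measure $\nu$ on $K$ such that $M_\nu$ is a nonamenable, strongly solid II$_1$ factor in which $A$ is an $s$-MASA.
\item There is a symmetric probability measure $\nu$ on $K$ such that the Hilbert $A$-bimodule $L^2(M_\nu)$ is finitely generated.
\end{enumerate}
In that case, statement 2 holds with $\nu=(\si+\check\si)/2$ for a generic $\si\in\cP_0(K)$.
\end{letterthm}

Theorem \ref{thm.A} applies for instance to the Heisenberg group over the $p$-adic integers, where no two elements are free. So freeness of the support is not needed to get an $s$-MASA.

The existence of $c_0$ measures on free sets is of independent interest, as a nonabelian counterpart of Rudin's theorem on independent subsets of the circle \cite{Ru60}. In the introduction of \cite{KV16}, Krogager and Vaes ask which compact groups carry such measures, and they conjecture that $\SO(n)$ does for $n\geq 3$. We answer the question completely.

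\begin{letterthm}\label{thm.B}
Let $K$ be a second countable compact group.
\begin{enumerate}
\item There is a $c_0$ probability measure whose support is free and topologically generates $K$ if and only if $K$ has a dense nonabelian free subgroup.
\item There is a $c_0$ probability measure concentrated on a free Borel subset of $K$ if and only if some open subgroup of $K$ has a dense nonabelian free subgroup.
\end{enumerate}
Both conditions hold when the identity component of $K$ is nonabelian, and in particular for $K=\SO(n)$, $n\geq 3$. For a compact linear group over a local field, each of them is equivalent to not being virtually solvable.
\end{letterthm}

Second countability is no restriction here, see Remark \ref{rem.metrizable}. Next, the singular values $s_1\geq s_2\geq\cdots$ of $\lambda(\nu)$ measure how fast the bimodule $H_\nu$ mixes. The threshold for compatibility with the $s$-MASA property turns out to be the same for all groups.

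\begin{letterthm}\label{thm.C}
Let $K$ be a second countable compact group that is not virtually abelian.
\begin{enumerate}
\item Let $0<\om_j\leq 1$ satisfy $\inf_j j^\eps\om_j>0$ for every $\eps>0$. The measure $\nu$ in statement 2 of Theorem \ref{thm.A} can be chosen $c_0$, with $s_j(\lambda(\nu))=O(\om_j)$. If the identity component of $K$ is nonabelian, one can also arrange that $\nu$ has support $F\cup F^{-1}$ with $F$ closed and free.
\item If $\nu$ is a symmetric probability measure and $s_j(\lambda(\nu))=O(j^{-\eps})$ for some $\eps>0$, then the $A$-bimodule $L^2(M_\nu)$ is not finitely generated.
\end{enumerate}
\end{letterthm}

Our method also works inside a prescribed subset of $K$. By placing the measure above short arcs in $\T^3$ and twisting with elements of $\SL_3(\Z)$, we make Popa's relative property (T) \cite{Po01} coexist with the conclusions of \cite[Theorem B]{KV16}.

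\begin{letterthm}\label{thm.D}
There is a family of separable, strongly solid, $s$-thin II$_1$ factors, each having a diffuse abelian subalgebra with the relative property (T), such that no separable II$_1$ factor contains unital copies of all of them. None of these factors has the Haagerup property.
\end{letterthm}

Semicircular systems without the Haagerup property already appear in \cite[Proposition 6.1]{HS09}. Those contain a crossed product $A\rtimes\F_2$ and are therefore not strongly solid.

In place of the girth estimates of \cite{KV16}, we use Baire category arguments that come from commutative harmonic analysis. Part 1 of Theorem \ref{thm.generic} is a version for nonabelian groups of results of Matheron and Zelen\'y \cite{MZ05}, who unified the theorems of Rudin and Mycielski \cite{My64}. Its mechanism, changing a small part of a measure at a time, is classical in the theory of sets of uniqueness \cite{KL87}. For the rates we follow K\"orner \cite{Ko07,Ko09}, who combined category and random point masses to obtain quantitative forms of Rudin's theorem. The proof of Theorem \ref{thm.D} adapts the spectral measure approach to rigidity of \cite{Bu91,Io10} to operators that do not normalize $A$, and it ends with a separability argument as in \cite{Oz04,NPS07}.

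Two points remain open. For virtually abelian $K$, we only rule out the canonical subalgebra $A$, and we do not decide whether $M_\nu$ can have some other $s$-MASA. Also, we do not know whether the rates of Theorem \ref{thm.C} can be reached on a \emph{free} set in every group covered by Theorem \ref{thm.B}.

\section{Preliminaries}

Let $(A,\tau)$ be a tracial von Neumann algebra and $(H,J)$ a symmetric $A$-bimodule. We use the notation of \cite[Sections 2 and 3]{KV16}. A left and right bounded vector $\xi\in H$ defines a creation operator $\ell(\xi)$ on $L^2(A)\oplus\bigoplus_{n\geq1}H^{\otimes_A n}$, with $\ell(\xi)^*\ell(\eta)=\langle\xi,\eta\rangle_A$ and $a\ell(\xi)b=\ell(a\xi b)$. The algebra $M=\Gamma(H,J,A,\tau)''$ is generated by $A$ and all $\ell(\xi)+\ell(J\xi)^*$. It is tracial and $L^2(M)$ is the above Fock space. Direct sums of symmetric bimodules give amalgamated free products over $A$.

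The bimodule $H$ is \emph{mixing} if $\|\langle u_n\xi,\eta\rangle_A\|_2\to0$ for all right bounded $\xi,\eta$ and all unitaries $u_n\in A$ tending weakly to $0$. Since $\|\langle\xi,\eta\rangle_A\|_1\leq\|\xi\|\,\|\eta\|$, it is enough to test a total set of right bounded vectors.

\begin{proposition}[{\cite[Corollary 4.2, Theorem 5.1, Proposition 7.3]{KV16}}]\label{prop.KV}\mbox{}
\begin{enumerate}
\item If $A$ is diffuse abelian and $H$ is mixing, then $A\subset M$ is a MASA and $M$ is strongly solid.
\item Let $\nu$ be a symmetric probability measure on $K$ without atoms. If $\nu$ is $c_0$, then $H_\nu$ is mixing. If its support topologically generates $K$, then $M_\nu$ is a nonamenable II$_1$ factor.
\end{enumerate}
\end{proposition}

We fix a bi-invariant metric on $K$. For a complex measure $\si$ we have $\|\lambda(\si)\|=\sup_\pi\|\pi(\si)\|$, where $\pi$ runs through the classes of irreducible representations. The measure is $c_0$ if and only if $\pi\mapsto\|\pi(\si)\|$ vanishes at infinity. We write $\si^k$ for the product measure on $K^k$, and $\mu_U$ for the normalized restriction of $\mu$ to $U$.

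\begin{lemma}\label{lem.c0}
Let $K$ be infinite and let $\si$ be a $c_0$ probability measure on $K$.
\begin{enumerate}
\item For every $f\in L^1(\si)$, the measure $f\si$ is $c_0$. In particular, $\si$ has no atoms.
\item The closed subgroup $K_1$ generated by the support of $\si$ is open. If $\|\lambda(\si-\mu)\|<1$, then $K_1=K$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. If $f$ is a coefficient of a finite dimensional representation, write $f(xz^{-1})=\sum_i a_i(x)b_i(z)$ as a finite sum with $a_i,b_i$ continuous. Then $\lambda(f\si)=\sum_i a_i\lambda(\si)b_i$ is compact. Such functions are dense in $L^1(\si)$. An atom would make some unitary $\lambda(x)$ compact.

2. The compact operator $\lambda(\si)$ is the identity on $L^2(K_1\backslash K)$, so $K_1$ has finite index. If $K_1\neq K$, this space contains a nonzero function of mean zero, which is fixed by $\lambda(\si-\mu)$.
\end{proof}

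For a closed set $S\subset K$, let $\cP_0(S)$ consist of the measures in $\cP_0(K)$ that are concentrated on $S$. A sequence $\om=(\om_j)_{j\geq1}$ as in Theorem \ref{thm.C} is called a \emph{weight}. For a compact operator $T$, put
$$\|T\|_\om=\sup_{j\geq1}\frac{s_1(T)+\cdots+s_j(T)}{j\,\om_j}\;.$$
The numerators are the Ky Fan norms, so the operators with $\|T\|_\om<\infty$ form a Banach space. Writing $\|\cdot\|_p$ for the Schatten norms, we have
\begin{equation}\label{eq.norms}
\|T\|\leq\|T\|_\om\;,\qquad s_j(T)\leq\om_j\|T\|_\om\;,\qquad \|T\|_\om\leq C_p\|T\|_p\quad(1\leq p<\infty)\;,
\end{equation}
the last one by H\"older's inequality, with $C_p=\sup_j j^{-1/p}\om_j^{-1}$. Recall that $\|\lambda(f\mu)\|_2=\|f\|_{L^2(\mu)}$. We define $\cP_\om$ as the set of probability measures that can be approximated, for the distance $\|\lambda(\si-\si')\|_\om$, by probability measures with a bounded density.

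For the constant weight $\om_j=1$, we get $\cP_\om=\cP_0(K)$ with its usual metric. Indeed, if $\lambda(\si)$ is compact, then $\lambda(\si*\mu_U)\to\lambda(\si)$ in norm as $U$ shrinks to $e$.

In $\cP_0(S)$ and $\cP_\om$, convergence implies weak$^*$ convergence. These spaces are complete: a Cauchy sequence $\si_n$ has a weak$^*$ cluster point $\si$, and the limit of $\lambda(\si_n)$ can only be $\lambda(\si)$. A generic element of $\cP_\om$ has support $K$, because charging a given nonempty open set is an open condition, which is dense by taking convex combinations with $\mu$. Likewise, if $S$ is the support of some $c_0$ probability measure, a generic element of $\cP_0(S)$ has support $S$.

\section{\boldmath Generic $c_0$ measures and small relations}

In this section, $K$ is infinite.

\begin{definition}
Let $Z\subset K^k$ be closed.
\begin{enumerate}
\item A probability measure \emph{avoids} $Z$ if it is concentrated on a Borel set $E$ such that no $k$-tuple of pairwise distinct elements of $E$ belongs to $Z$.
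\item Given $\eta>0$, a set $O\subset K$ \emph{$\eta$-avoids} $Z$ if no $k$-tuple of elements of $O$ at mutual distances at least $\eta$ belongs to $Z$.
\item For $U\subset K$, let $Z(U)$ be the set of $x\in K^k$ such that $x_1U\times\cdots\times x_kU$ meets $Z$. We call $Z$ \emph{sparse} if for every $\eta>0$, there are $c>0$ and open neighborhoods $U_n$ of $e$, of diameter less than $\eta$, such that $\mu(U_n)\to0$ and $\mu^k(Z(U_n))\leq\mu(U_n)^c$.
\end{enumerate}
\end{definition}

All the measures in this paper come from the following theorem and the two lemmas behind it. Note that if a measure avoids countably many sets, one Borel set $E$ serves for all of them.

\begin{theorem}\label{thm.generic}\mbox{}
\begin{enumerate}
\item Let $S$ be the support of a $c_0$ probability measure and let $Z$ be a closed, nowhere dense subset of $S^k$. Then a generic $\si\in\cP_0(S)$ avoids $Z$.
\item Let $\om$ be a weight and let $Z\subset K^k$ be closed. If $Z$ is sparse, a generic $\si\in\cP_\om$ avoids $Z$. If $\mu^k(Z)=0$, a generic $\si\in\cP_\om$ satisfies $\si^k(Z)=0$.
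\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem.step1}
Let $S$ and $Z$ be as in part 1 of Theorem \ref{thm.generic}. Given $\si\in\cP_0(S)$ and $\eps,\eta>0$, there is a $\si'\in\cP_0(S)$ with $\|\lambda(\si'-\si)\|\leq(2k+2)\eps$ that is concentrated on a relatively open set $O\subset S$ which $\eta$-avoids $Z$.
\end{lemma}

\begin{lemma}\label{lem.step2}
Let $Z\subset K^k$ be sparse, $\om$ a weight and $\eps,\eta>0$. Let $\si$ be a probability measure with bounded density, concentrated on an open set $W$. There is a probability measure $\si'$ with bounded density and $\|\lambda(\si'-\si)\|_\om<\eps$ that is concentrated on an open set $O$ which $\eta$-avoids $Z$ and satisfies $\overline{O}\subset W$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm.generic}]
For $n\geq1$, consider the measures $\si$ for which there is a (relatively) open set $O_n$ that $2^{-n}$-avoids $Z$ and has $\si(O_n)>1-2^{-n}$. This condition is weak$^*$ open. It is dense by Lemma \ref{lem.step1}, resp.\ Lemma \ref{lem.step2} with $W=K$. If $\si$ satisfies it for all $n$, the set $E=\bigcup_l\bigcap_{n\geq l}O_n$ has full measure and shows that $\si$ avoids $Z$.

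Since $Z$ is closed, the condition $\si^k(Z)<1/n$ is also weak$^*$ open. When $\mu^k(Z)=0$, it holds for all measures with bounded density. This gives the last statement.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.step1}]
Fix a $c_0$ probability measure $\gamma$ with support $S$. By Lemma \ref{lem.c0}, we can write $\si=\si_1+\cdots+\si_N$, where each $\si_i$ is a nonzero positive $c_0$ measure of mass at most $\eps$, concentrated on a relatively open set $V_i\subset S$ of diameter less than $\eta$.

Let $I_1,\ldots,I_T$ be all the $k$-tuples of distinct elements of $\{1,\ldots,N\}$. We modify the pairs $(\si_i,V_i)$ in $T$ steps. The sets $V_i$ only get smaller, and $\si_i$ stays a positive $c_0$ measure on $V_i$ of the same mass. Let $\si^{(t)}$ be the sum of the $\si_i$ after $t$ steps. At step $t$, the set
$$R_t=\{\pi \text{ irreducible} \mid \|\pi(\si^{(t-1)}-\si)\|>\eps\}$$
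is finite. Writing $I_t=(i_1,\ldots,i_k)$, we change only the pairs with these $k$ indices, in such a way that afterwards
\begin{equation}\label{eq.step}
(V_{i_1}\times\cdots\times V_{i_k})\cap Z=\emptyset\qquad\text{and}\qquad\|\pi(\si^{(t)}-\si^{(t-1)})\|\leq\eps/T\quad\text{for all }\pi\in R_t\;.
\end{equation}

To do so, approximate each $\si_{i_j}$ weak$^*$ by a positive measure of the same mass with finitely many atoms $x_{j,a}\in V_{i_j}$. For each choice of $a_1,\ldots,a_k$, the condition $(x_{1,a_1},\ldots,x_{k,a_k})\notin Z$ is open and dense in the positions of the atoms. After moving the atoms slightly, all these finitely many conditions hold. As $Z$ is closed, there are small relatively open neighborhoods $B_{j,a}\subset V_{i_j}$ of $x_{j,a}$ such that all products $B_{1,a_1}\times\cdots\times B_{k,a_k}$ miss $Z$. Replace the point mass at $x_{j,a}$ by the normalized restriction of $\gamma$ to $B_{j,a}$, which is $c_0$ by Lemma \ref{lem.c0}, and replace $V_{i_j}$ by $\bigcup_aB_{j,a}$. The new measures are as weak$^*$ close to the old ones as we wish. Since $R_t$ is finite, we obtain \eqref{eq.step}.

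We claim that $\|\lambda(\si^{(t)}-\si)\|\leq(2k+1)\eps+t\eps/T$. For $\pi\in R_t$, the bound on $\|\pi(\si^{(t)}-\si)\|$ follows from \eqref{eq.step} and induction. For $\pi\notin R_t$, it holds because $\si^{(t)}-\si^{(t-1)}$ has total variation at most $2k\eps$. This proves the claim.

Put $\si'=\si^{(T)}$ and let $O$ be the union of the final sets $V_i$. Points at distance at least $\eta$ cannot lie in the same $V_i$. So by \eqref{eq.step}, the set $O$ $\eta$-avoids $Z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.step2}]
Write $\si=f\mu$. After a small change of $f$ in $L^2(\mu)$, which is harmless by \eqref{eq.norms}, the support of $\si$ is a compact subset $S$ of $W$. Take $\eta'\leq\eta$ so small that every neighborhood $U$ of $e$ of diameter less than $\eta'$ satisfies
$$S\,\overline{U}\subset W\qquad\text{and}\qquad C_2\,\|f*\mu_U-f\|_{L^2(\mu)}<\eps/2\;.$$
Sparseness, applied to $\eta'$, gives $c$ and $U_n$. Fix an integer $p>2k/c$. For $U=U_n$, put $u=\mu(U)$ and $N=\lceil u^{-c/(2k)}\rceil$. Let $x_1,\ldots,x_N$ be independent random points with law $\si$ and define
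$$\si'=\frac1N\sum_{i=1}^N\delta_{x_i}*\mu_U\;,\qquad O=\bigcup_{i=1}^Nx_iU\;.$$
Then $\overline O\subset W$. The probability that $(x_{i_1},\ldots,x_{i_k})\in Z(U)$ for some distinct indices $i_1,\ldots,i_k$ is at most $N^k\|f\|_\infty^k\,u^c$, which tends to $0$ as $n\to\infty$. Outside this event, $O$ $\eta$-avoids $Z$.

Next, $D:=\lambda(\si'-\si*\mu_U)$ is the average of the operators $Y_i=(\lambda(x_i)-\lambda(\si))\lambda(\mu_U)$. They are independent, have mean zero and satisfy
$$\|Y_i\|_{2p}^{2p}\leq4^p\,\|\lambda(\mu_U)\|_2^2=4^p/u\;.$$
Expand $\Tr((D^*D)^p)$ as a sum over $2p$-tuples of indices. A term in which some index appears exactly once has mean zero. The other terms involve at most $p$ different indices, so there are at most $p^{2p}N^p$ of them. By H\"older's inequality,
$$\mathbb{E}\,\|D\|_{2p}^{2p}\leq(2p)^{2p}\,N^{-p}u^{-1}\leq(2p)^{2p}\,u^{pc/(2k)-1}\to0\;.$$
By \eqref{eq.norms}, for $n$ large enough there is a choice of the $x_i$ such that $\|D\|_\om<\eps/2$ and $O$ $\eta$-avoids $Z$.
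\end{proof}

\section{Free subsets of compact groups and the proof of Theorem \ref{thm.B}}\label{sec.free}

For an element $w$ of the free group $\F_k$ on the letters $t_1,\ldots,t_k$, write
$$Z_w=\{x\in K^k\mid w(x_1,\ldots,x_k)=e\}\;.$$
We say that $K$ is \emph{generically free} if $Z_w$ is nowhere dense for all $k$ and all nontrivial $w\in\F_k$. Such a group is infinite. We need the following elementary fact.

\begin{lemma}\label{lem.dense-free}
A compact group with a dense nonabelian free subgroup $\Lambda$ is generically free.
\end{lemma}
\begin{proof}
Given nonempty open sets $V_1,\ldots,V_k$, it suffices to find elements $g_i\in V_i$ that freely generate a free group. Let $a\neq b$ belong to a free basis of $\Lambda$ and pick $y_i\in V_i\cap\Lambda$. By compactness, there are arbitrarily large powers of $a$ and of $b$ arbitrarily close to $e$. So we can choose a large $m$ such that each $h_i=b^my_ib^m$ lies in $V_i$ and, in reduced form, begins and ends with $b$. We can then choose distinct integers $n_i$ with $g_i=a^{n_i}h_ia^{-n_i}\in V_i$. Every nonzero power of $h_i$ begins and ends with $b^{\pm1}$. In an alternating product of nonzero powers of the $g_i$, these powers of the $h_i$ are separated by nonzero powers of $a$, so the product is nontrivial.
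\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
Suppose that $K$ is generically free. By Theorem \ref{thm.generic}, there is a $\si\in\cP_0(K)$ with $\|\lambda(\si-\mu)\|<1/2$ that avoids $Z_w$ for all nontrivial $w$. This means that $\si$ is concentrated on a free Borel set $E$. Let $\si'$ be the normalized restriction of $\si$ to a compact subset of $E$ of measure greater than $3/4$. Then $\|\lambda(\si'-\mu)\|<1$. By Lemma \ref{lem.c0}, the measure $\si'$ is $c_0$ and its support, which is free, topologically generates $K$.

Conversely, let a $c_0$ probability measure be concentrated on a free Borel set $E$. Then $K$ is infinite, so by Lemma \ref{lem.c0}, the set $E$ is uncountable and the closure of the free group $\langle E\rangle$ is open. Together with Lemma \ref{lem.dense-free}, this proves statement 1 and shows that its conditions are equivalent to generic freeness. It also proves one implication of statement 2. For the other one, apply statement 1 to the open subgroup $K_1$. A $c_0$ measure on $K_1$ is $c_0$ on $K$, since $\lambda|_{K_1}$ is a finite multiple of the regular representation.

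By the topological Tits alternative of Breuillard and Gelander \cite{BG07}, a subgroup of $\GL_d$ over a local field has a relatively open solvable subgroup or a relatively dense free subgroup. So a compact linear group that is not virtually solvable has a dense nonabelian free subgroup, while a virtually solvable group has no nonabelian free subgroup at all.

Compact connected solvable Lie groups are abelian. Hence every compact Lie group with nonabelian identity component is generically free. Finally, if the identity component of $K$ is nonabelian, the Peter--Weyl theorem provides such a Lie group as a quotient of $K$. The quotient map is open, so $K$ is generically free as well.
\end{proof}

\begin{remark}\label{rem.metrizable}
An arbitrary compact group $K$ with a $c_0$ Radon probability measure $\si$ on a free Borel set $E$ is automatically second countable. Indeed, $\pi(\si)\neq0$ for only countably many irreducible $\pi$, and $\si$ is invariant under any $g$ in the common kernel of these representations. Take distinct $x,y\in E\cap g^{-1}E$. The relation $(gx)\,x^{-1}\,y\,(gy)^{-1}=e$ is reduced unless $g=e$. So countably many finite dimensional representations separate the points of $K$.
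\end{remark}

\section{Cyclic bimodules and the proofs of Theorems \ref{thm.A} and \ref{thm.C}}

Let $\nu$ be a symmetric probability measure on $K$. Equip $\Omega=\bigsqcup_{n\geq0}K^n$ with the finite measure $\rho=\sum_n2^{-n}\nu^n$ and let $m:\Omega\to K$ be the multiplication map. Computing the tensor powers of $H_\nu$ as in the proof of \cite[Proposition 7.3]{KV16}, we have
\begin{equation}\label{eq.fock}
L^2(M_\nu)\cong L^2(K\times\Omega,\mu\times\rho)\quad\text{with}\quad(a\,\xi\,b)(x,y)=a(x\,m(y))\,\xi(x,y)\,b(x)\;.
\end{equation}

\begin{lemma}\label{lem.mult}\mbox{}
\begin{enumerate}
\item If $m$ is injective on a conull Borel set, then $L^2(M_\nu)$ is a cyclic $A$-bimodule.
\item If $\Omega_1,\ldots,\Omega_r\subset\Omega$ are disjoint Borel sets and a nonzero finite positive measure $\kappa$ is absolutely continuous with respect to each $m_*(\rho|_{\Omega_i})$, then $L^2(M_\nu)$ needs at least $r$ generators.
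\end{enumerate}
\end{lemma}
\begin{proof}
1. The Borel map $(x,y)\mapsto(x\,m(y),x)$ is injective on a conull set. So the two actions of $A$ generate $L^\infty(K\times\Omega)$ and the constant function is cyclic.

2. The bimodule $L^2(M_\nu)$ contains $L^2(K\times K,\mu\times\kappa;\C^r)$, on which $A$ acts as in \eqref{eq.bim}. The projections of any generating vectors generate this subbimodule. Since both actions multiply by scalar functions, the values of these projections span $\C^r$ almost everywhere.
\end{proof}

When $\nu$ has no atoms, the entries of almost every tuple in $\Omega$ are distinct, even up to inversion. An equality between the products of two such tuples is therefore a relation of a very special kind. We call $w\in\F_k$ \emph{quadratic} if every letter occurs at most twice in its reduced form, and \emph{simple} if some letter occurs exactly once. Here $t_i$ and $t_i^{-1}$ count as occurrences of the same letter. If $w$ is simple, then $w(x)$ is Haar distributed when $x$ has law $\mu^k$.

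\begin{lemma}\label{lem.sparse}
Let $K$ be infinite. Then $Z_w$ is sparse for every simple $w$. If the identity component of $K$ is nonabelian, then $Z_w$ is sparse for every nontrivial $w$.
\end{lemma}

\begin{lemma}\label{lem.quadratic}
If $K$ is not virtually abelian, then $\mu^k(Z_w)=0$ for every nontrivial quadratic $w\in\F_k$.
\end{lemma}

We prove these two lemmas at the end of the section.

\begin{proof}[Proof of Theorems \ref{thm.A} and \ref{thm.C}]
{\bf Existence.} Assume that $K$ is not virtually abelian and let $\om$ be a weight. By Theorem \ref{thm.generic} and Lemmas \ref{lem.sparse} and \ref{lem.quadratic}, a generic $\si\in\cP_\om$ has full support and the following two properties.
\begin{enumerate}
\item[(a)] There is a Borel set $E$ with $\si(E)=1$ such that no simple word takes the value $e$ on distinct elements of $E$.
\item[(b)] $\si^k(Z_w)=0$ for all $k$ and all nontrivial quadratic $w\in\F_k$.
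\end{enumerate}
Put $\nu=(\si+\check\si)/2$. This measure is $c_0$ and has no atoms, and $s_j(\lambda(\nu))=O(\om_j)$ by \eqref{eq.norms}. By Proposition \ref{prop.KV}, $M_\nu$ is a nonamenable, strongly solid II$_1$ factor and $A$ is a MASA.

Let $\Omega'\subset\Omega$ consist of the tuples $(x_1^{\eps_1},\ldots,x_n^{\eps_n})$, $n\geq0$, $\eps_i=\pm1$, where the $x_i$ are distinct elements of $E$ that satisfy no nontrivial quadratic relation. By (b), $\Omega'$ is a conull Borel set. Suppose that two such tuples have the same product:
$$x_1^{\eps_1}\cdots x_n^{\eps_n}=y_1^{\delta_1}\cdots y_l^{\delta_l}\;.$$
If $\{x_1,\ldots,x_n\}\neq\{y_1,\ldots,y_l\}$, this is a simple relation between the elements of the union, which is excluded by (a). So $l=n$ and $y_i=x_{\theta(i)}$ for a permutation $\theta$. The quadratic word
$$t_1^{\eps_1}\cdots t_n^{\eps_n}\,\bigl(t_{\theta(1)}^{\delta_1}\cdots t_{\theta(n)}^{\delta_n}\bigr)^{-1}$$
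takes the value $e$ at $(x_1,\ldots,x_n)$ and must be trivial in $\F_n$. Thus $\theta$ is the identity and $\delta_i=\eps_i$ for all $i$. So $m$ is injective on $\Omega'$, and $A$ is an $s$-MASA by Lemma \ref{lem.mult}.

This proves the first assertion of Theorem \ref{thm.C}. With the constant weight, it proves $1\Rightarrow2$ and the genericity statement in Theorem \ref{thm.A}. The implication $2\Rightarrow3$ is trivial.

{\bf Closed free supports.} Assume that the identity component of $K$ is nonabelian. Enumerate as $(w_n,\eta_n)_{n\geq1}$ all pairs formed by a nontrivial word and a positive rational number. Start from $\si_0=\mu$ and $O_0=K$. Lemmas \ref{lem.sparse} and \ref{lem.step2} inductively give probability measures $\si_n$ with bounded density, concentrated on open sets $O_n$, such that
$$\overline{O_n}\subset O_{n-1}\;,\qquad O_n\text{ $\eta_n$-avoids }Z_{w_n}\;,\qquad\|\lambda(\si_n-\si_{n-1})\|_\om<2^{-n-1}\;.$$
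The support $F$ of the limit $\si\in\cP_\om$ is contained in $\bigcap_n\overline{O_n}=\bigcap_nO_n$, so it is free. It topologically generates $K$ by Lemma \ref{lem.c0}. Properties (a) and (b) hold with $E=F$, so the previous argument applies to $\si$. This completes part 1 of Theorem \ref{thm.C}.

{\bf Virtually abelian groups.} Let $K$ be virtually abelian, so that it has an open normal abelian subgroup $K_1$. Fix a symmetric probability measure $\nu$ and $r\geq1$. We show that $L^2(M_\nu)$ needs at least $r$ generators, which gives $3\Rightarrow1$.

If $\nu$ has an atom, each $\nu^{*2n}$ has an atom at $e$ and Lemma \ref{lem.mult} applies with $\kappa=\delta_e$. Otherwise, choose a coset $C$ of $K_1$ with $\nu(C)>0$ and disjoint Borel sets $C_1,\ldots,C_r\subset C$ of positive measure. For every permutation $\theta$, put
$$\Omega_\theta=(C_{\theta(1)}\times C^{-1})\times\cdots\times(C_{\theta(r)}\times C^{-1})\subset K^{2r}\;.$$
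These $r!$ sets are disjoint. The product of the two entries in each block lies in the abelian group $K_1$, so permuting the blocks preserves both $\rho$ and $m$. Hence the nonzero measures $m_*(\rho|_{\Omega_\theta})$ all coincide, and Lemma \ref{lem.mult} applies again.

{\bf Power decay.} If $s_j(\lambda(\nu))=O(j^{-\eps})$, then $\lambda(\nu)^n$ is Hilbert--Schmidt for all large $n$. By the Plancherel theorem, $\nu^{*n}$ has a symmetric density $f_n\in L^2(\mu)$. So $\nu^{*2n}$ has the continuous density $f_n*f_n$, whose value at $e$ is $\|f_n\|_2^2>0$. Any finitely many of these densities are positive on a common neighborhood $U$ of $e$. Lemma \ref{lem.mult}, with the sets $K^{2n}$ and $\kappa=\mu_U$, gives part 2 of Theorem \ref{thm.C}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.sparse}]
If $K$ is totally disconnected and $w$ is simple, take open normal subgroups $U_n$ decreasing to $\{e\}$. For $x\in Z_w(U_n)$ we have $w(x)\in U_n$, so that $\mu^k(Z_w(U_n))\leq\mu(U_n)$.

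Now let $K$ be not totally disconnected and fix $\eta>0$. Choose a finite dimensional unitary representation $\pi$ whose kernel has diameter less than $\eta$ and whose image $L$ has dimension $d>0$. If the identity component of $K$ is nonabelian, we arrange the same for $L$. Put $U_r=\{g\in K\mid\|\pi(g)-1\|_2<r\}$. For small $r$, this set has diameter less than $\eta$ and $\mu(U_r)$ is comparable to $r^d$. If $w$ has length $l$, then
$$Z_w(U_r)\subset\{x\in K^k\mid w(x)\in U_{lr}\}\;.$$
It suffices to show that the right hand side has measure $O(r^a)$ for some $a>0$, since we can then take $c=a/(2d)$. For simple $w$, this measure equals $\mu(U_{lr})=O(r^d)$.

In the remaining case, $L$ is generically free by Section \ref{sec.free}. So the real analytic function $\varphi(y)=\|w(y)-1\|_2^2$ on $L^k$ does not vanish identically on any nonempty open set. By the Weierstrass preparation theorem, near each of its zeros and in suitable coordinates, $\varphi$ is a nonvanishing function times a monic polynomial in the last variable. A monic polynomial of degree $n$ has modulus less than $t$ on a subset of $\R$ of measure at most $2n\,t^{1/n}$. By Fubini's theorem and compactness, $\{\varphi<l^2r^2\}$ has measure $O(r^a)$ for some $a>0$.
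\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.quadratic}]
By \cite[Theorem 1.2]{HR12}, a compact group in which the set of commuting pairs has positive Haar measure has an open abelian subgroup. So the centralizer $C(a)$ is a null set for almost every $a\in K$. Conjugating or inverting $w$ does not change $Z_w$, and we may assume that $w$ is cyclically reduced. If $w$ is simple, then $\mu^k(Z_w)=\mu(\{e\})=0$.

Suppose that a letter $t$ occurs twice with the same sign. We may assume that $w=tutv$, where $u,v$ do not involve $t$. The equation $w=e$ reads $(tu)^2=v^{-1}u$. So it suffices to prove that $R=\{x\mid x^2=g\}$ is null for every $g\in K$. If $x,y\in R$, then $a=x^{-1}y$ satisfies $xax^{-1}=a^{-1}$. For fixed $a$, the solutions $x$ of this equation form the empty set or a coset of $C(a)$. Hence $\mu(R)^2\leq\int\mu(C(a))\,d\mu(a)=0$.

In the last case, each letter of $w$ occurs once with each sign. After a cyclic permutation, write $w=tut^{-1}v$, where $t$ is a letter or its inverse and $u$ is as short as possible. Then $u$ is nonempty and no letter occurs twice in $u$, so $u(x)$ is Haar distributed. When the other variables are fixed, the solutions $t$ form the empty set or a coset of $C(u(x))$. Fubini's theorem gives $\mu^k(Z_w)=0$.
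\end{proof}

\section{Relative property (T) and the proof of Theorem \ref{thm.D}}

In this section, $\T=\R/\Z$, $K=\T^3\times\SO(3)$ and $A=L^\infty(K)$. The rigid subalgebra will be $B=L^\infty(\T^3)\subset A$. Its rigidity comes from the following configuration.

\begin{lemma}\label{lem.cones}
There are a neighborhood $V$ of $0$ in $\T^3$ and, for $i=1,\ldots,5$, matrices $g_i\in\SL_3(\Z)$, Borel sets $D_i\subset V\setminus\{0\}$ and supports $S_i\subset\T^3$ of $c_0$ probability measures, such that no three of the $D_i$ have a common point and
\begin{equation}\label{eq.cones}
V\cap\bigl(g_i(V\setminus D_i)+S_i-S_i\bigr)\subset D_i\cup\{0\}\;.
\end{equation}
\end{lemma}
\begin{proof}
Put $p_i=(1,i,i^2)$, $v_i=(i,-1,0)$ and $v_i'=p_i\times v_i$. For each $i$, these vectors are an orthogonal basis of $\R^3$. Any three of the $p_i$ are linearly independent. So we can fix $\delta>0$ such that no three of the cones $C_i=\{h\in\R^3\mid|\langle h,p_i\rangle|<\delta|h|\}$ meet. For a large integer $n$, define
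$$g_ih=h+n\langle h,p_i\rangle v_i\;,\qquad S_i=\{tv_i'+t^2v_i+t^3p_i\mid0\leq t\leq1/n\}\;.$$
For $h\notin C_i$, we have $g_ih=\alpha\,(v_i+O(1/n))$ with $\alpha\in\R$, uniformly in $h$. Every element of $S_i-S_i$ has the form $\beta\,(v_i'+O(1/n))$. Since $v_i$, $v_i'$ and $p_i$ are orthogonal, for large $n$ all sums of two such vectors lie in $C_i\cup\{0\}$.

Fix such an $n$ for which $S_i-S_i$ lies in the ball of radius $1/8$ around $0$. Choose a ball $V$ around $0$ such that $V$ and all $g_iV$ lie in that same ball, and put $D_i=V\cap C_i$. The ball of radius $1/4$ injects into $\T^3$, so \eqref{eq.cones} holds there. Finally, by van der Corput's lemma for cubic phases, the image on $S_i$ of normalized Lebesgue measure on $[0,1/n]$ has Fourier coefficients $O(|k|^{-1/3})$, $k\in\Z^3$.
\end{proof}

Put $g_0=1$ and $S_0=\T^3$, and choose disjoint closed balls $Y_0,\ldots,Y_5\subset\SO(3)$. Products of $c_0$ measures are $c_0$, so $S=\bigcup_{i=0}^5S_i\times Y_i$ is the support of a $c_0$ probability measure on $K$. The projection $q:S\to\SO(3)$ maps nonempty open sets to sets with nonempty interior. As $\SO(3)$ is generically free, the set $\{x\in S^k\mid w(q(x_1),\ldots,q(x_k))=e\}$ is nowhere dense in $S^k$ for every nontrivial $w$.

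By Theorem \ref{thm.generic}, some $c_0$ probability measure with support $S$ avoids all these sets. Restricting it to suitable compact sets, we obtain $c_0$ probability measures $\si_0,\ldots,\si_5$ with supports $F_i\subset S_i\times Y_i$ such that $q$ is injective on $F_0\cup\cdots\cup F_5$, with free image. We keep $F_0$ and $\si_1,\ldots,\si_5$ fixed, but from now on allow $\si_0$ to be any element of $\cP_0(F_0)$.

Let $G$ be the group of measure preserving transformations of $K$ of the form $(x,z)\mapsto(gx+t,zy)$, with $g\in\SL_3(\Z)$ and $(t,y)\in K$. We write this action on the right and identify $G$, as a space, with $\SL_3(\Z)\times K$. View $\si_i$ as a measure on $\{g_i\}\times F_i\subset G$ and put $\nu=\frac1{12}\sum_{i=0}^5(\si_i+\check\si_i)$. The twelve terms have disjoint supports. The formulas \eqref{eq.bim}, now with $x\in K$ and $y\in G$, define a symmetric $A$-bimodule $H=L^2(K\times G,\mu\times\nu)$. We write
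$$M(\si_0)=\Gamma(H,J,A,\mu)''=M_0*_AM_1\;,$$
where $M_0$ comes from the index $i=0$ and $M_1$ from the indices $1,\ldots,5$. The inclusion $B\subset M_1$ does not depend on $\si_0$.

\begin{proposition}\label{prop.twist}
$M(\si_0)$ is a nonamenable, strongly solid II$_1$ factor in which $A$ is an $s$-MASA.
\end{proposition}
\begin{proof}
Formula \eqref{eq.fock} holds with $\Omega=\bigsqcup_nG^n$. The pair $(xy_1\cdots y_n,x)$ determines the image of $y_1\cdots y_n$ under the homomorphism $G\to\SO(3)$. Almost every tuple $(y_1,\ldots,y_n)$ is a reduced word, and by freeness such a word is determined by this image. As in Lemma \ref{lem.mult}, $L^2(M(\si_0))$ is cyclic and the constant function $\xi_0\in H$ generates $H$.

We have $\langle\xi_0,a\xi_0\rangle_A(x)=\int a(xy)\,d\nu(y)$. This defines a compact operator on $L^2(K)$. Indeed, the contribution of $\si_i$ is a unitary times the right convolution by a $c_0$ measure, and $\check\si_i$ contributes the adjoint. Testing on the vectors $a\xi_0b$, we see that $H$ is mixing. By Proposition \ref{prop.KV}, $M(\si_0)$ is strongly solid and $A$ is a MASA.

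Since $K$ is connected, the support of $\si_0$ topologically generates $K$ by Lemma \ref{lem.c0}. So $M_0\cong M_{(\si_0+\check\si_0)/2}$ is a nonamenable factor. It contains $A$, and hence the center of $M(\si_0)$, which is thus trivial.
\end{proof}

\begin{proposition}\label{prop.rigid}
For every $\eps>0$, there are a finite set $\cF\subset M_1$ and $\delta>0$ with the following property. In any Hilbert $M_1$-bimodule, a unit vector $\zeta$ satisfying $\|y\zeta-\zeta y\|<\delta$ for all $y\in\cF$ is at distance at most $\eps$ from a $B$-central vector.
\end{proposition}
\begin{proof}
The two actions of $B$ on an $M_1$-bimodule define a spectral measure $P$ on $\T^3\times\T^3$, with $P(O_1\times O_2)\zeta=1_{O_1}\zeta1_{O_2}$. Let $Q$ be its image under $(x_1,x_2)\mapsto x_1-x_2$. Denoting by $u_k\in B$, $k\in\Z^3$, the characters of $\T^3$, we see that $Q$ is the spectral measure of the representation $\zeta\mapsto u_k\zeta u_k^*$. So $Q(\{0\})$ projects onto the $B$-central vectors.

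Let $\zeta_n$ be a net of unit vectors in $M_1$-bimodules with $\|y\zeta_n-\zeta_ny\|\to0$ for all $y\in M_1$. After passing to a subnet, $\Psi(E)=\lim_n\|Q(E)\zeta_n\|^2$ exists for all Borel sets $E\subset\T^3$. Then $\Psi$ is a finitely additive probability measure and $\Psi(V)=1$. Put $s=1-\Psi(\{0\})$. We have to prove that $s=0$.

Fix $i\in\{1,\ldots,5\}$ and $N\geq1$. Partition $\{g_i\}\times F_i$ into Borel sets $X_1,\ldots,X_N$ with $\si_i(X_j)=1/N$, and define
\begin{equation}\label{eq.circular}
\xi_j=\sqrt{12}\;1_{K\times X_j}\in H\;,\qquad c_j=\ell(\xi_j)+\ell(J\xi_j)^*\;.
\end{equation}
We have $\langle\xi_j,\xi_l\rangle_A=\langle J\xi_j,J\xi_l\rangle_A=\delta_{jl}/N$. So the row $(\ell(\xi_j))_j$ has norm $N^{-1/2}$ and the row $(\ell(J\xi_j)^*)_j$ is a coisometry. The same holds with $\xi_j$ and $J\xi_j$ interchanged. Therefore,
$$\Bigl\|1-\sum_jc_jc_j^*\Bigr\|\leq3N^{-1/2}\qquad\text{and}\qquad\Bigl\|1-\sum_jc_j^*c_j\Bigr\|\leq3N^{-1/2}\;.$$
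On any $M_1$-bimodule, the operator $\Theta\zeta=\sum_jc_j\zeta c_j^*$ has norm at most $\|\sum_jc_jc_j^*\|^{1/2}\|\sum_jc_j^*c_j\|^{1/2}$. We conclude that
\begin{equation}\label{eq.theta}
\|\Theta\|\leq1+3N^{-1/2}\qquad\text{and}\qquad\limsup_n\|\Theta\zeta_n-\zeta_n\|\leq3N^{-1/2}\;.
\end{equation}

{\bf Claim.} If $E,E'\subset\T^3$ are Borel sets and $E'\cap(g_iE+S_i-S_i)=\emptyset$, then $Q(E')\Theta Q(E)=0$.

By inner regularity, we may assume that $E$ and $E'$ are compact, so that $E'$ is at positive distance from $g_iE+S_i-S_i$. For Borel sets $O,O'\subset\T^3$ with $O'\cap(g_iO+S_i)=\emptyset$, we have $1_{O'}\xi_j1_O=0$ and thus $1_{O'}c_j1_O=0$. Hence $P(O_1'\times O_2')\,\Theta\,P(O_1\times O_2)$ vanishes unless $O_1'-O_2'$ meets $g_i(O_1-O_2)+S_i-S_i$. Let the four sets range over a sufficiently fine finite partition of $\T^3$. The operator then vanishes whenever $O_1-O_2$ meets $E$ and $O_1'-O_2'$ meets $E'$. Summing over these rectangles proves the claim.

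By \eqref{eq.cones}, the claim applies to $E=V\setminus D_i$ and $E'=V\setminus(D_i\cup\{0\})$. With \eqref{eq.theta}, it gives
$$\Psi(E')^{1/2}\leq(1+3N^{-1/2})\,\Psi(\T^3\setminus E)^{1/2}+3N^{-1/2}\;.$$
Letting $N\to\infty$, we find $s-\Psi(D_i)\leq\Psi(D_i)$. Each point lies in at most two of the $D_i$, and $0$ lies in none. So $5s\leq2\sum_i\Psi(D_i)\leq4s$, and $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.D}]
Consider the factors $M(\si)$, $\si\in\cP_0(F_0)$. They are strongly solid and $s$-thin by Proposition \ref{prop.twist}. By Proposition \ref{prop.rigid}, the inclusion $B\subset M(\si)$ has the relative property (T) of \cite[Section 4]{Po01}. So unital, trace preserving, completely positive maps that tend pointwise to the identity do so uniformly on the $u_k$. Since $u_k\to0$ weakly, such maps cannot all be compact on $L^2(M(\si))$, and the Haagerup property fails.

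The projection $\bar\si$ of $\si$ to $\T^3$ is $c_0$, so it has no atoms. Take a maximal set $\Sigma\subset\cP_0(F_0)$ of measures with pairwise singular projections. Then $\Sigma$ is uncountable. Otherwise, there is a $G_\delta$ set in $\T^3$ that is null for all $\bar\si$, $\si\in\Sigma$, and contains the projection of a countable dense subset of $F_0$. Its preimage is a dense $G_\delta$ set in $F_0$. By Theorem \ref{thm.generic} with $k=1$, this preimage carries a $c_0$ probability measure, contradicting maximality.

Assume that $\theta_\si:M(\si)\to\cN$, $\si\in\Sigma$, are unital embeddings into a separable II$_1$ factor. Take $\cF$ and $\delta$ from Proposition \ref{prop.rigid} for $\eps=1/5$. By separability, one of these embeddings, say $\theta$, satisfies $\max_{y\in\cF}\|\theta_\si(y)-\theta(y)\|_2<\delta$ for uncountably many $\si\in\Sigma$. For each such $\si$, view $L^2(\cN)$ as an $M_1$-bimodule via $\theta_\si$ on the left and $\theta$ on the right. Let $v_\si$ be the projection of $1$ onto the $B$-central vectors. It lies in the closed convex hull of the unitaries $\theta_\si(u_k)\theta(u_k)^*$. So,
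$$v_\si\in\cN\;,\quad\|v_\si\|\leq1\;,\quad\|v_\si-1\|_2\leq1/5\;,\quad\theta_\si(b)v_\si=v_\si\theta(b)\;\;\text{for all }b\in B\;.$$

Define $c_\si\in M(\si)$ by \eqref{eq.circular} with $i=0$ and $N=1$. Then $\|c_\si\|\leq2$ and $\|c_\si\|_2=1$. So $z_\si=v_\si^*\theta_\si(c_\si)v_\si$ is within $4/5$ of $\theta_\si(c_\si)$ in $\|\cdot\|_2$, and $z_\si\neq0$. By \eqref{eq.bim}, the spectral measure of $c_\si$ under conjugation by the $u_k$ is $\bar\si$. The $L^2$-bounded map $y\mapsto v_\si^*\theta_\si(y)v_\si$ intertwines conjugation by $u_k$ with conjugation by $\theta(u_k)$. Hence the spectral measure of $z_\si$ for the latter representation is absolutely continuous with respect to $\bar\si$. The $z_\si$ are thus uncountably many nonzero, pairwise orthogonal vectors in the separable space $L^2(\cN)$, which is impossible.
\end{proof}

\end{document}
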